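\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
\Large\textbf{Total variation, local limits and uniform tail asymptotics for integrated finite variance supOU processes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent\textbf{Abstract:} Grahovac, Leonenko and Taqqu found four weak limits for the time integral $X^*(T)$ of a finite variance supOU process. We show that, under the same hypotheses, the finite dimensional distributions converge in total variation, except in an explicit lattice case where they do not. For processes with positive jumps we then approximate $\PP(X^*(T)>x)$ and $\PP(x<X^*(T)\le x+\Delta)$ with relative error tending to zero, uniformly from the center of the distribution up to $x$ of order $T$. Under a mild decay assumption on the L\'evy measure, the tail formula is uniform on the whole real line if and only if an explicit function is O-subexponential. The results determine the probabilities of the intermediate scales behind intermittency, which in general cannot be recovered from the scaling function.

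\section{Introduction}

Superpositions of Ornstein--Uhlenbeck type (supOU) processes \cite{BN} combine a prescribed self-decomposable marginal law with correlations that may decay like $\tau^{-\alpha}$ for any $\alpha>0$. When a supOU process $X$ models volatility, the quantity of interest is
\[
X^*(T)=\int_0^T X(t)\,dt .
\]

Grahovac, Leonenko and Taqqu \cite{GLT19} proved that, under finite variance, the normalized process $X^*$ converges in finite dimensional distributions to one of four limits: fractional Brownian motion, a stable L\'evy process, a stable process with dependent increments, or Brownian motion. They also showed that high moments grow faster than these limits suggest, a property called intermittency. The weak limit therefore gives a wrong picture of the tails of $X^*(T)$.

These results were extended to infinite variance in \cite{GLT20,GLT21}, and the weak limits were extended to mixed moving averages in \cite{GM}. Almost sure growth was studied in \cite{GK}. The closest work on the tails is \cite{GLT22}, where the G\"artner--Ellis theorem turns moment asymptotics into bounds on the logarithmic scale, such as $\PP(|X^*(T)|>T^{1-\eta})\ge T^{-\alpha-\delta}$. That method gives no constants, and no lower bounds for the scales strictly between the typical one and $T$.

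We strengthen the limit theorems of \cite{GLT19} in two ways:
\begin{enumerate}[(i)]
\item weak convergence is replaced by convergence in total variation;
\item the absolute error $o(1)$ is replaced by a relative error $o(1)$, for tails and for intervals of fixed length, uniformly over a range containing both the weak limit and the rare events that cause intermittency.
\end{enumerate}
For instance, when the limit is Gaussian we prove that
\begin{equation}\label{intro}
\PP(X^*(T)>x)\sim \overline\Phi(x/A_T)+Q_T(x\vee A_T),
\end{equation}
where $\overline\Phi$ is the standard normal tail, $A_T$ is a normalization and $Q_T$ is explicit. This holds for $x\le uT$ whenever $u$ is smaller than the maximal jump size of the driving noise, and that range is sharp. We also characterize when it holds for all real $x$. This is the case for the tempered stable and normal inverse Gaussian examples of \cite{GLT19}.

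For random walks with heavy-tailed steps, formulas like \eqref{intro} go back to A.~V.~Nagaev, S.~V.~Nagaev and Rozovskii; see \cite{Nag,Roz}, and \cite{DDS,BBY} for local versions. Linear processes with heavy-tailed noise are treated in \cite{PSZW}. We borrow truncation and exponential tilting from this literature, and smoothing from \cite{Stone}. In our setting the noise may have bounded jumps. The power tail is created by the memory, depends on $T$, and ends at $x$ of order $T$.

Section \ref{s:pre} fixes the setting. Section \ref{s:lim} states the limit theorems, and Section \ref{s:int} their consequences for intermittency. The proofs occupy Sections \ref{s:ptv}--\ref{s:pld}.

\section{Preliminaries}\label{s:pre}

\subsection{The supOU process}
Let $\pi$ be a probability measure on $(0,\infty)$, let $b\ge0$, and let $\mu$ be a L\'evy measure with $0<b+\int z^2\mu(dz)<\infty$. Let $\Lambda$ be the L\'evy basis on $(0,\infty)\times\R$ with control measure $\xi\,\pi(d\xi)\,ds$ and cumulant function $-b\theta^2/2+\int(e^{i\theta z}-1-i\theta z)\mu(dz)$. The centered supOU process is
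\[
X(t)=\iint e^{-\xi(t-s)}\1_{\{s\le t\}}\,\Lambda(d\xi,ds).
\]
This is the process of \cite{GLT19} after the substitution $s\mapsto\xi s$. The jumps of $\Lambda$ form a Poisson process of points $(\xi,s,z)$ with intensity $\xi\,\pi(d\xi)\,ds\,\mu(dz)$. We call these points \emph{shots}.

\subsection{The L\'evy measure of the integrated process}
We have $X^*(T)=\iint f_T\,d\Lambda$, where
\[
f_T(\xi,s)=\int_0^Te^{-\xi(t-s)}\1_{\{s\le t\}}dt<\min(T,1/\xi).
\]
The \emph{contribution} of a shot is $zf_T(\xi,s)$. Substituting $y=f_T(\xi,s)$ separately for $s\le0$ and $0<s<T$ shows that the image of the control measure has, on $(0,\infty)$, the density and tail
\begin{equation}\label{mT}
m_T(y)=\int\frac{\1_{\{\xi y<1-e^{-\xi T}\}}}{y(1-\xi y)}\,\pi(d\xi),\qquad
\overline m_T(y)=\int\psi(\xi T,y/T)\,\pi(d\xi),
\end{equation}
where
\[
\psi(r,w)=\log\max\Big\{1,\frac{(e^r-1)(1-rw)}{rw}\Big\};
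\]
compare \cite[Theorem 4.1]{BN} and \cite[Lemma 1]{GK}. Note that $\int y\,m_T(y)dy=T$.

Thus $X^*(T)$ is centered and infinitely divisible, with Gaussian variance $G_T=b\int y^2m_T(y)dy$. Its L\'evy measure $\nu_T$ has a density $n_T$, and for $x>0$
\[
Q_T(x):=\nu_T((x,\infty))=\int_0^\infty\overline m_T(x/z)\,\mu(dz),\qquad
n_T(x)=\int_0^\infty m_T(x/z)\,z^{-1}\mu(dz).
\]

\subsection{The four weak limits}
Put $\Pi(\xi)=\pi((0,\xi])$ and $\eps_T=\Pi(1/T)$. We use the following conditions, in which $\alpha>0$ and $\ell$ is slowly varying at infinity:
\begin{gather}
\Pi(1/y)=y^{-\alpha}\ell(y),\label{RV}\\
\text{\eqref{RV} holds and $\pi$ has a density } p(\xi)\sim\alpha\xi^{\alpha-1}\ell(1/\xi)\text{ as }\xi\to0,\label{RVd}\\
r^\beta\mu((r,\infty))\to c^+,\quad r^\beta\mu((-\infty,-r))\to c^-\text{ as } r\to0,\quad c^++c^->0.\label{beta}
\end{gather}
By \cite[Theorems 3.1--3.4]{GLT19}, the finite dimensional distributions of $X^*(Tt)/a_T$ converge weakly in each of the following cases. In the first three, \eqref{RVd} is assumed with $\alpha<1$.
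\begin{enumerate}[(G1)]
\item $b>0$ and $a_T=T\eps_T^{1/2}$. The limit is a fractional Brownian motion.
\item $b=0$, the Blumenthal--Getoor index of $\mu$ is less than $1+\alpha$, and $a_T\sim T\Pi(1/a_T)$. The limit is a $(1+\alpha)$-stable L\'evy process.
\item $b=0$, \eqref{beta} holds with $1+\alpha<\beta<2$, and $a_T=T\eps_T^{1/\beta}$. The limit is $\beta$-stable with dependent increments.
\item $\int\xi^{-1}\pi(d\xi)<\infty$ and $a_T=T^{1/2}$. The limit is a Brownian motion.
\end{enumerate}

\subsection{Notation}
Limits are taken as $T\to\infty$ unless stated otherwise. The positive constants $c,C$ may change from line to line, and $\asymp$ means that the ratio lies between two such constants. We write $\overline\mu(r)=\mu((r,\infty))$, and $z^*\le\infty$ is the right endpoint of the support of $\mu$. For Potter's bounds and Karamata's theorem see \cite[Theorems 1.5.6 and 1.5.11]{BGT}.

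\section{Limit theorems}\label{s:lim}

Call $X$ \emph{lattice} if $b=0$ and, for some $h>0$, we have $z/\xi\in h\mathbb Z$ for $\pi\otimes\mu$-almost all $(\xi,z)$. This cannot happen if $\pi$ has a density, in particular in (G1)--(G3).

\begin{theorem}\label{t:tv}
Assume one of {\rm(G1)--(G4)} and let $0<t_1<\dots<t_m$. The law of the vector $a_T^{-1}(X^*(Tt_1),\dots,X^*(Tt_m))$ converges in total variation if and only if $X$ is not lattice.
\end{theorem}

The remaining results concern the right tail; for the left tail apply them to $-X$. We say that \emph{condition} (A) holds if \eqref{RV} holds together with one of the following:
\begin{enumerate}
\item[(A1)] $\mu((0,\infty))>0$ and $\int|z|^q\mu(dz)<\infty$ for all $q$ in a neighborhood of $1+\alpha$. Put $\gamma=1+\alpha$ and $\rho=\int_{z<0}|z|^\gamma\mu(dz)\big/\int_{z>0}z^\gamma\mu(dz)$.
\item[(A2)] \eqref{beta} holds with $1+\alpha\le\beta<2$ and $c^+>0$. Put $\gamma=\beta$ and $\rho=c^-/c^+$.
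\end{enumerate}
No density of $\pi$ is required, and the boundaries $\alpha=1$ and $\beta=1+\alpha$ are included. We now define an approximate tail $\Psi_T$.

In the \emph{stable regime}, $\alpha<1$ and $b=0$, let $A_T$ solve $Q_T(A_T)=1$. Let $Z$ be the centered $\gamma$-stable variable whose L\'evy measure has right tail $u^{-\gamma}$ and left tail $\rho u^{-\gamma}$. Put
\[
\Psi_T(x)=\begin{cases}\PP(Z>x/A_T),&x\le A_T,\\ \PP\big(Z>Q_T(x)^{-1/\gamma}\big),&x>A_T.\end{cases}
\]
Since $\PP(Z>u)\sim u^{-\gamma}$ as $u\to\infty$, we have $\Psi_T(x)\sim Q_T(x)$ whenever $Q_T(x)\to0$.

In the \emph{Gaussian regime}, $\alpha\ge1$ or $b>0$, let $A_T>0$ solve $A_T^2=G_T+\int(y^2\wedge A_T^2)\,\nu_T(dy)$. Put
\[
\Psi_T(x)=\overline\Phi(x/A_T)+Q_T(x\vee A_T).
\]

\begin{theorem}\label{t:tail}
Assume {\rm(A)}. For every $\bar u\in(0,z^*)$,
\[
\sup_{x\le\bar uT}\Big|\frac{\PP(X^*(T)>x)}{\Psi_T(x)}-1\Big|\to0 .
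\]
\end{theorem}

The function $Q_T$ has simple equivalents. Define
\[
M(w)=\int_0^\infty\psi(r,w)\,\alpha r^{\alpha-1}dr,\qquad N(u)=\int_0^\infty M(u/z)\,\mu(dz).
\]

\begin{proposition}\label{p:Q}
Assume {\rm(A)}. If $x\to\infty$ and $x/T\to0$, then
\[
Q_T(x)\sim\begin{cases}
\dfrac{\alpha}{1+\alpha}\displaystyle\int_0^\infty z^{1+\alpha}\mu(dz)\;Tx^{-1-\alpha}\ell(x),&\text{under {\rm(A1)}},\\[3mm]
\alpha c^+\,Tx^{-1-\alpha}\displaystyle\int_x^T\ell(y)\frac{dy}y,&\text{under {\rm(A2)}, }\beta=1+\alpha,\\[3mm]
\beta c^+\displaystyle\int_0^1M(w)w^{\beta-1}dw\;\eps_T\,(T/x)^{\beta},&\text{under {\rm(A2)}, }\beta>1+\alpha.
\end{cases}
\]
Moreover $Q_T(uT)/\eps_T\to N(u)$ locally uniformly in $u>0$. The function $N$ is continuous, and it is positive exactly on $(0,z^*)$.
\end{proposition}

When $\pi$ has a density, the approximation may be differentiated. Below $Q_T'=-n_T$, and at $x=A_T$ either one-sided derivative may be used.

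\begin{theorem}\label{t:local}
Assume {\rm(A)}, \eqref{RVd} and $\sup_\xi\xi p(\xi)<\infty$. For all $\Delta,K>0$ and $\bar u\in(0,z^*)$,
\[
\sup_{-KA_T\le x\le\bar uT}\Big|\frac{\PP(x<X^*(T)\le x+\Delta)}{\Delta\,|\Psi_T'(x)|}-1\Big|\to0 .
\]
\end{theorem}

We next ask when Theorem \ref{t:tail} holds with no restriction on $x$. We assume that, for some $q_0>1+\alpha$,
\begin{equation}\label{dec}
\overline\mu(vr)\le Cv^{-q_0}\,\overline\mu(r),\qquad v,r\ge1.
\end{equation}
This covers bounded jumps, exponential, Weibull and lognormal tails, and regularly varying tails of index less than $-1-\alpha$. Let $F$ be the finite measure on $(1,\infty)$ with tail
\[
R(u)=\int_{(u,\infty)}\Big(1-\frac uz\Big)\,\Pi\Big(1-\frac uz\Big)\,\mu(dz),\qquad u\ge1 .
\]
Following \cite{SW}, $F$ is called \emph{O-subexponential} if $R(u)>0$ and $(F*F)((u,\infty))\le CR(u)$ for all $u\ge1$.

\begin{theorem}\label{t:whole}
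Assume {\rm(A)} and \eqref{dec}.
\begin{enumerate}[(i)]
\item $\sup_{x\in\R}|\PP(X^*(T)>x)/\Psi_T(x)-1|\to0$ if and only if $F$ is O-subexponential.
\item Suppose only that $0<R(u)\le CR(u+1)$ for $u\ge1$, and let $\widehat\nu_T$ be the restriction of $\nu_T$ to $(T,\infty)$. Then, uniformly in $x\ge T$,
\[
\PP(X^*(T)>x)\sim\sum_{k\ge1}\frac1{k!}\,\widehat\nu_T^{*k}((x,\infty)).
\]
\end{enumerate}
\end{theorem}

If the jumps are bounded, one shot contributes less than $z^*T$, and higher levels require several shots. The same mechanism is known for fluid queues with heavy-tailed activity periods \cite{ZBM}.

\begin{theorem}\label{t:k}
Assume {\rm(A)} and $z^*<\infty$, and let $\nu$ be the measure on $(0,z^*)$ with tail $N$. If $k\ge1$ and $(k-1)z^*<u<kz^*$, then
\[
\eps_T^{-k}\,\PP(X^*(T)>uT)\to\frac1{k!}\,\nu^{*k}((u,\infty))\in(0,\infty).
\]
\end{theorem}

Since $\Psi_T(z^*T)$ is smaller than every power of $T$, the case $k=2$ shows that Theorem \ref{t:tail} fails for $\bar u=z^*<\infty$.

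Some tails are not covered here. We do not treat the right tail when $\mu((0,\infty))=0$, the transitions at the points $u=kz^*$, or the range $x/T\to\infty$ for jumps with superexponential tails.

\subsection{Examples}

\subsubsection{Jumps with exponential tails}
Assume (A) and $\overline\mu(z)\asymp z^ae^{-\lambda_0z}$ for $z\ge1$, with $\lambda_0>0$. Then \eqref{dec} holds. Splitting $(u,\infty)$ into unit intervals and using Potter's bounds gives
\[
R(u)\asymp r(u)e^{-\lambda_0u},\qquad r(u)=u^{a-1-\alpha}\ell(u).
\]
So Theorem \ref{t:whole}(ii) applies. The tail of $F$ is comparable to that of the density $r(u)e^{-\lambda_0u}\1_{\{u>1\}}$, whose convolution square is of order $r(u)e^{-\lambda_0u}\int_1^{u/2}r(v)dv$ for large $u$. Hence $\Psi_T$ is valid on the whole line if and only if $\int_1^\infty r(v)dv<\infty$.

This holds for every $\alpha>0$ when the driving noise is tempered stable ($a=-1-\beta$), normal inverse Gaussian ($a=-3/2$), or compound Poisson with exponential jumps ($a=0$). If $\pi$ is a gamma law and the jumps are gamma distributed with shape $\kappa$, it holds if and only if $\kappa<1+\alpha$.

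\subsubsection{Irregular small jumps}
Case (G1) imposes no regularity on $\mu$ near zero, but Theorem \ref{t:tail} needs some. Take $\alpha<1$, $b>0$, $\Pi(\xi)=\xi^\alpha$ on $(0,1]$, and
\[
\mu=\sum_nz_n^{-\beta}\delta_{z_n},\qquad z_n=e^{-n!},\quad 1+\alpha<\beta<2.
\]
Then $A_T\asymp a_T=T^{1-\alpha/2}$. Choose $T=T_n\to\infty$ so that $x:=z_nT=a_T\log T$. Only the atoms $z_j$ with $j<n$ contribute to $Q_T(x)$. Lemma \ref{l:m} below therefore gives
\[
\Psi_T(x)\le T^{-\alpha}z_n^{-1-\alpha-o(1)},\qquad Q_T(x-a_T)\ge cT^{-\alpha}z_n^{-\beta}(\log T)^{-1-\alpha}.
\]
Also $Q_T(x-a_T)\le\Var X^*(T)/(x-a_T)^2\to0$. By (G1), $X^*(T)$ with its contributions above $x-a_T$ removed exceeds $a_T$ with probability at least $c$. Hence $\PP(X^*(T)>x)\ge cQ_T(x-a_T)$, and $\PP(X^*(T)>x)/\Psi_T(x)\to\infty$.

\section{Multiscaling and intermittency}\label{s:int}

Under (A) we have $A_T=T^{H+o(1)}$ by Lemma \ref{l:center}, where
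\[
H=1-\alpha/\gamma\ \text{ in the stable regime},\qquad H=\max(1-\alpha/2,1/2)\ \text{ in the Gaussian regime}.
\]

\begin{corollary}\label{c:rate}
Assume {\rm(A)}. For $H<s<1$,
\[
\PP(|X^*(T)|>T^s)=T^{-I(s)+o(1)},\qquad I(s)=\alpha-\gamma(1-s).
\]
\end{corollary}

As $I$ is strictly increasing, every scale between $T^H$ and $T$ is visited with its own polynomial probability. The scaling functions found in \cite{GLT19} have the form $\tau(q)=\max(Hq,q-\alpha)$. The upper bounds of \cite{GLT22} use the Legendre transform $\tau^*(s)=\alpha(s-H)/(1-H)$. In the stable regime $I=\tau^*$ on $(H,1)$. In the Gaussian regime
\[
I(s)-\tau^*(s)=|2-\gamma|\,(1-s),
\]
so the bound obtained from the moments has the wrong exponent unless $\alpha=1$.

The next statement describes the whole trajectory during a large deviation. For random walks, results of this type appear in \cite{AL}.

\begin{corollary}\label{c:cond}
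Assume {\rm(A)}. Let $x=x_T\le\bar uT$ with $\bar u<z^*$, and suppose that $x/A_T\to\infty$ and $\Psi_T(x)\sim Q_T(x)$. Let $(\xi,s,z)$ be independent of $X$, with law proportional to the shot intensity restricted to $\{zf_T(\xi,s)>x\}$. Then the total variation distance between the law of the process $X$ given $X^*(T)>x$ and the law of $\{X(t)+ze^{-\xi(t-s)}\1_{\{s\le t\}},\,t\in\R\}$ tends to zero.
\end{corollary}

\section{Proof of convergence in total variation}\label{s:ptv}

\begin{proof}[Proof of Theorem \ref{t:tv}]
Put $t_0=0$. Let $U_T$ be the vector of increments $X^*(Tt_j)-X^*(Tt_{j-1})$, let $\phi_T$ be its characteristic function, and let $\mathbf f=(f_{Tt_j}-f_{Tt_{j-1}})_{j\le m}$. Suppose first that $X$ is not lattice.

\emph{Low frequencies.} We have $|\langle\theta,\mathbf f\rangle|\le|\theta|/\xi$ and $\xi\int\langle\theta,\mathbf f\rangle^2ds=T^2\langle\theta,\Sigma(\xi T)\theta\rangle$, where
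\[
\Sigma_{jk}(r)=\frac12\int_{t_{j-1}}^{t_j}\int_{t_{k-1}}^{t_k}e^{-r|u-v|}\,du\,dv .
\]
The matrix $r\Sigma(r)$ is continuous and positive definite, and it tends to $\operatorname{diag}(t_j-t_{j-1})$ as $r\to\infty$. It is therefore uniformly positive definite for $r\ge1$. Since $1-\cos v\ge v^2/3$ for $|v|\le1$,
\[
-\log|\phi_T(\theta)|\ge cT|\theta|^2\int_{[1/T,\infty)}\Big(b+\int_{|z|\le\xi/|\theta|}z^2\mu(dz)\Big)\frac{\pi(d\xi)}\xi .
\]
Let $1/a_T\le|\theta|\le\theta_0$ with $\theta_0$ small. We restrict the range of $\xi$ as follows.
\begin{itemize}
\item In (G1) and (G3), the range $(1/T,2/T]$ gives the lower bounds $c|a_T\theta|^2$ and $c|a_T\theta|^\beta$.
\item In (G2), the range $(K|\theta|,2K|\theta|]$, where $\mu([-K,K])>0$, gives $cT|\theta|\Pi(|\theta|)\ge c|a_T\theta|$.
\item In (G4), a fixed compact set of positive $\pi$-measure gives $c|a_T\theta|^2$.
\end{itemize}
In all cases $|\phi_T(\theta)|\le Ce^{-ca_T|\theta|}$ for $|\theta|\le\theta_0$.

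\emph{Bounded frequencies.} Let $\theta^T\to\theta$ with $\theta_j\neq0$. For $v\in(t_{j-1},t_j)$ we have $\langle\theta^T,\mathbf f(\xi,Tv)\rangle\to\theta_j/\xi$. By Fatou's lemma,
\[
\liminf\frac{-\log|\phi_T(\theta^T)|}{T}\ge(t_j-t_{j-1})\int\Big(\frac{b\theta_j^2}{2\xi^2}+\int\Big(1-\cos\frac{\theta_jz}\xi\Big)\mu(dz)\Big)\xi\,\pi(d\xi).
\]
The right side is positive because $X$ is not lattice. By compactness, $|\phi_T(\theta)|\le e^{-c_KT}$ for $\theta_0\le|\theta|\le K$ and large $T$.

Let $W$ be an independent random vector whose characteristic function is supported in the unit ball. By Fourier inversion and dominated convergence, the density of $(U_T+W/K)/a_T$ converges pointwise to the density of the weak limit. By Scheff\'e's lemma this vector converges in total variation, for every fixed $K$.

\emph{Removing $W$.} It suffices to prove the following: for each $\eta>0$ and all large $T$, the total variation distance between $U_T$ and $U_T+a$ is at most $\eta+C_\eta|a|$ for all $a\in\R^m$. One then lets $K\to\infty$ and $\eta\to0$. If $b>0$ the claim is clear, since the Gaussian component has covariance at least $cT$ times the identity.

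If $b=0$, fix a compact set $E\subset(0,\infty)\times(\R\setminus\{0\})$ of positive $\pi\otimes\mu$-measure. Choose $L$ so that, with probability at least $1-\eta$, each window $(Tt_j-L,Tt_j)$ contains a shot with $(\xi,z)\in E$. On this event choose one such shot $(\xi_j,Tt_j-r_j,z_j)$ uniformly at random in each window, and condition on everything except $r_1,\dots,r_m$. These are then independent and uniform on $(0,L)$.

Put $Y_j=z_j\xi_j^{-1}e^{-\xi_jr_j}$. The $j$th chosen shot contributes $z_j/\xi_j-e^{-\xi_jT(t_k-t_j)}Y_j$ to $X^*(Tt_k)$ if $k\ge j$, and nothing if $k<j$. Hence $(X^*(Tt_k))_k$ is a constant vector minus $BY$, where $B$ is triangular, with unit diagonal and entries in $[0,1]$. In particular $B^{-1}$ is uniformly bounded. Each $Y_j$ has a density that is monotone on an interval and bounded by a constant depending only on $E$ and $L$. A shift by $a$ thus changes the conditional law by at most $C_\eta|a|$, which proves the claim.

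\emph{The lattice case.} Here (G4) holds. Also $\int|z|\mu(dz)<\infty$, because $\mu$ is carried by a lattice and has a finite second moment. For the integer $j=z/(\xi h)$ and $0<v<1$ we have $1-\cos2\pi jv\le C|j|\,v(1-v)$. Substituting $v=\xi y$ in \eqref{mT} gives
\[
-\log\big|\E e^{2\pi iX^*(T)/h}\big|\le\frac Ch\int|z|\mu(dz)\int\xi^{-1}\pi(d\xi)<\infty
\]
for all $T$. For a normal variable with variance of order $T$, the same characteristic function value tends to zero. So even the first coordinate fails to converge in total variation.
\end{proof}

\section{Proofs related to the L\'evy measure and the central zone}\label{s:plm}

We treat tails and densities together. In the \emph{tail case} put $g_T(y)=\overline m_T(y)$, $g=M$ and $g_0=\alpha/(1+\alpha)$. In the \emph{local case}, where $\pi$ is as in Theorem \ref{t:local}, put $g_T(y)=ym_T(y)$, $g(w)=-wM'(w)$ and $g_0=\alpha$. Note that $g_T$ vanishes on $[T,\infty)$ and $g$ on $[1,\infty)$.

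\begin{lemma}\label{l:m}
Assume \eqref{RV}. As $y\to\infty$, uniformly in $T>y$ and with $w=y/T$,
\begin{equation}\label{gas}
g_T(y)\sim T^{-\alpha}g(w)\,\ell\Big(\frac y{1-w}\Big).
\end{equation}
The function $g$ is continuous and positive on $(0,1)$, and $g(w)\sim g_0w^{-1-\alpha}$ as $w\to0$. As $d\downarrow0$, $M(1-d)\sim2^\alpha d^{1+\alpha}/(1+\alpha)$ and $-M'(1-d)\sim(2d)^\alpha$. Moreover
\begin{equation}\label{gbd}
g_T(y)\le CT\,\Pi(1/y)/y\qquad\text{for all }y,T>0.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Tail case.} As $a\to0$, the measures $\pi(a\,dv)/\Pi(a)$ converge weakly on bounded intervals to $\alpha v^{\alpha-1}dv$. We may assume that $w\to w_0\in[0,1]$, and we substitute $\xi=av$ in \eqref{mT}.
\begin{itemize}
\item If $0<w_0<1$, take $a=1/T$. The functions $\psi(\cdot,w)$ have a common bounded support and converge uniformly. Hence $\overline m_T(y)\sim\eps_TM(w_0)$.
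\item If $w_0=0$, take $a=1/y$. The functions $w\psi(v/w,w)$ vanish for $v\ge1$, are at most $1+w\log(1/w)$, and converge to $v$ locally uniformly on $(0,1)$. Hence $\overline m_T(y)\sim g_0\Pi(1/y)/w$.
\item If $d=1-w\to0$, take $a=d/T$. The functions $\psi(dv,1-d)/d$ eventually vanish for $v\ge3$ and converge uniformly to $(1-v/2)^+$. Hence $\overline m_T(y)\sim2^\alpha d\,\Pi(d/T)/(1+\alpha)$.
\end{itemize}
The same computations with $\alpha\xi^{\alpha-1}d\xi$ in place of $\pi$ give the asymptotics of $M$, and \eqref{gas} follows.

\emph{Local case.} Let $v(w)\in(0,1)$ solve $v=1-e^{-v/w}$. Then $v(w)\to1$ as $w\to0$, and $v(1-d)\sim2d$. Write $p(\xi)=\alpha\xi^{\alpha-1}\widetilde\ell(1/\xi)$. From \eqref{mT},
\[
ym_T(y)=\alpha y^{-\alpha}\int_0^{v(w)}\frac{v^{\alpha-1}\,\widetilde\ell(y/v)}{1-v}dv,\qquad
g(w)=\alpha w^{-\alpha}\int_0^{v(w)}\frac{v^{\alpha-1}}{1-v}dv .
\]
The second formula gives the asymptotics of $g$. Since $v(w)\asymp1-w$, we have $\widetilde\ell(y/v)\sim\ell(y/(1-w))$ uniformly for $\eta v(w)\le v\le v(w)$. By Potter's bounds, the range $v<\eta v(w)$ has relative weight $O(\eta^{\alpha/2})$. This proves \eqref{gas}.

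\emph{The bound \eqref{gbd}.} For $y\ge y_0$ it follows from \eqref{gas}, Potter's bounds and $g(w)\le Cw^{-1-\alpha}(1-w)^\alpha$. For $y<y_0$ it suffices to show that $g_T(y)\le CT/y$. In the tail case this is Markov's inequality. In the local case, let $y<T$. The range $\xi\le1/(2y)$ contributes at most $2$ to $ym_T(y)$. On the remaining range $p(\xi)\le Cy$, so that range contributes at most $-C\log(1-v(w))\le CT/y$.
\end{proof}

By the lemma and Potter's bounds, $g_T(Tw)/\eps_T\to g(w)$ locally uniformly on $(0,\infty)$. Also, for every small $\delta>0$,
\begin{equation}\label{dom}
g_T(x/z)\le CTx^{-1-\alpha}\ell(x)\max(z^{1+\alpha-\delta},z^{1+\alpha+\delta})\1_{\{z>x/T\}},\qquad x\ge1.
\end{equation}
Integrating \eqref{gbd} and using Karamata's theorem, we obtain under (A), for $q>\gamma$ close to $\gamma$,
\begin{equation}\label{mom}
\int|y|^q\nu_T(dy)\le CT^q\eps_T,\qquad\Var X^*(T)\le T^{2-\min(\alpha,1)+o(1)}.
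\end{equation}

\begin{proof}[Proof of Proposition \ref{p:Q}]
We study $K_T(x)=\int_0^\infty g_T(x/z)\mu(dz)$, which equals $Q_T(x)$ in the tail case and $xn_T(x)$ in the local case. If $x/T\to u>0$, then \eqref{dom} and dominated convergence give $K_T(x)/\eps_T\to\int_0^\infty g(u/z)\mu(dz)$. This limit is continuous in $u$ and positive exactly for $u<z^*$. Now let $x\to\infty$ and $u:=x/T\to0$.

Under (A1), \eqref{gas} and \eqref{dom} give $K_T(x)\sim g_0Tx^{-1-\alpha}\ell(x)\int_0^\infty z^{1+\alpha}\mu(dz)$.

Under (A2) with $\beta>1+\alpha$, substitute $z=uv$. The measures $u^\beta\mu(u\,dv)$ on $(1,\infty)$ converge weakly to $c^+\beta v^{-\beta-1}dv$ and have tails at most $Cv^{-\beta}$. The functions $g_T(T/v)/\eps_T$ converge locally uniformly to $g(1/v)$ and are at most $Cv^{1+\alpha+\delta}$, where we take $1+\alpha+\delta<\beta$. Hence $K_T(x)\sim\eps_Tu^{-\beta}c^+\beta\int_0^1g(w)w^{\beta-1}dw$.

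Under (A2) with $\beta=1+\alpha$, put $J=\int_x^T\ell(y)dy/y$. By slow variation, $\ell(x)+\ell(T)=o(J)$. Fix a large $L$. By \eqref{gbd} and \eqref{dom}, the ranges $z\le Lu$ and $z>1/L$ contribute $O(Tx^{-\beta}(\ell(T)+\ell(x)))$. On the remaining range, $g_T(x/z)$ equals $g_0Tx^{-\beta}z^\beta\ell(x/z)$ up to a factor that is arbitrarily close to $1$ for large $L$. Cut this range into dyadic intervals, and use that $\int_{(r,2r]}z^\beta\mu(dz)\to c^+\beta\log2$ as $r\to0$. Letting $L\to\infty$, we get $K_T(x)\sim g_0c^+\beta\,Tx^{-\beta}J$.
\end{proof}

The same proof applies to the reflection of $\mu$, where the constants may vanish. Thus, for $x\to\infty$, $x/T\to0$ and fixed $v>0$,
\begin{equation}\label{ratio}
\frac{Q_T(vx)}{Q_T(x)}\to v^{-\gamma},\qquad\frac{\nu_T((-\infty,-x))}{Q_T(x)}\to\rho,\qquad\frac{xn_T(x)}{Q_T(x)}\to\gamma .
\end{equation}
The last relation refers to the local case; for $\beta>1+\alpha$ it uses an integration by parts.

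\begin{lemma}\label{l:reg}
Assume {\rm(A)}, and fix $0<\bar u<z^*$ and $1<\gamma_1<\gamma<\gamma_2$. There is $x_0$ such that the following holds for large $T$ and $x_0\le x\le\bar uT$.
\begin{enumerate}[(a)]
\item $c(y/x)^{-\gamma_2}\le Q_T(y)/Q_T(x)\le C(y/x)^{-\gamma_1}$ for $x\le y\le\bar uT$. Also $Q_T(2x_0)\ge cT$.
\item $\int_{|y|>x}|y|\,\nu_T(dy)\le CxQ_T(x)$.
\item $Q_T(x')\sim Q_T(x)$ if $x'\sim x\to\infty$.
\item In the local case, $xn_T(x)\asymp Q_T(x)$ and $\sup_{|y|\ge x}n_T(y)\le Cn_T(x)$, and {\rm(c)} holds for $n_T$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{ratio} we can choose $x_0$ so that
\begin{equation}\label{doub}
2^{-\gamma_2}\le Q_T(2x)/Q_T(x)\le2^{-\gamma_1},\qquad x_0\le x\le T/x_0 .
\end{equation}
On $[T/x_0,\bar uT]$ we have $Q_T\asymp\eps_T$. Iteration and monotonicity give the first part of (a). The second part follows from Proposition \ref{p:Q} if $x_0$ is large.

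In the same two ranges, $\nu_T((-\infty,-x))\le CQ_T(x)$. So by (a) and \eqref{mom}, the integral in (b) is at most $CxQ_T(x)+CT\eps_T$. By (a) with $y=\bar uT$ we have $T\eps_T\le CxQ_T(x)$, which proves (b).

Parts (c) and (d) follow from the asymptotics of $K_T$ and its reflection, along subsequences on which $x/T$ converges. For $|y|>\bar uT$ we use the bound $|y|n_T(y)\le C\eps_T$, which follows from \eqref{dom}.
\end{proof}

From now on write $A=A_T$ and $V(r)=G_T+\int_{|y|\le r}y^2\nu_T(dy)$.

\begin{lemma}\label{l:center}
Assume {\rm(A)}. Then $A=T^{H+o(1)}$ and
\begin{equation}\label{Avar}
A^2\le G_T+\int(y^2\wedge A^2)\,\nu_T(dy)\le CA^2.
\end{equation}
In the stable regime $X^*(T)/A$ converges in law to $Z$. In the Gaussian regime $Q_T(A)\to0$ and $X^*(T)/A$ is asymptotically standard normal.
\end{lemma}

\begin{proof}
By Proposition \ref{p:Q},
\begin{equation}\label{Qlog}
Q_T(T^s)=T^{\gamma(1-s)-\alpha+o(1)},\qquad 0<s<1.
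\end{equation}
In the stable regime this gives the order of $A$. By \eqref{ratio}, the tails of the L\'evy measure of $X^*(T)/A$ converge to those of $Z$. Since $\gamma-\alpha=\gamma H<2H$, \eqref{mom} gives $V(x_0)=o(A^2)$. Lemma \ref{l:reg} with $\gamma_2<2$ then gives, for $\eta\le1\le K$,
\[
V(\eta A)\le(C\eta^{2-\gamma_2}+o(1))A^2,\qquad\int_{|y|>KA}|y|\,\nu_T(dy)\le CK^{1-\gamma_1}A .
\]
These bounds yield \eqref{Avar} and the convergence of the cumulant functions.

In the Gaussian regime \eqref{Avar} holds by definition, and $A^2\le\Var X^*(T)\le T^{2H+o(1)}$. If $\alpha<1$, then $A^2\ge G_T\ge cT^2\eps_T$, and $Q_T(A)\to0$ by \eqref{Qlog} because $\gamma<2$. If $\alpha\ge1$, then $Q_T(A)\le1$ forces $A>x_0$, so $A^2\ge x_0^2Q_T(x_0)\ge cT$. In this case
\[
1\ge Q_T(A)\int_0^12v\,\frac{Q_T(vA)}{Q_T(A)}\,dv ,
\]
and the integral tends to infinity by \eqref{ratio} and Fatou's lemma, since $\gamma\ge2$. So again $Q_T(A)\to0$. By Lemma \ref{l:reg}, for every $\eta>0$ we get $\int_{|y|>\eta A}|y|\nu_T(dy)=o(A)$ and hence $V(\eta A)\sim A^2$. This gives the normal limit.
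\end{proof}

\begin{lemma}\label{l:llt}
Suppose that $U_T/A$ converges in law and that
\begin{equation}\label{cf}
|\E e^{i\theta U_T}|\le C\exp\{-cA\min(|\theta|,1)\},\qquad\theta\in\R .
\end{equation}
Then the limit has a bounded continuous density $\varphi_U$, and $A\,\PP(x<U_T\le x+\Delta)-\Delta\varphi_U(x/A)\to0$ uniformly in $x$. Under the assumptions of Theorem \ref{t:local}, $U_T=X^*(T)$ satisfies \eqref{cf}.
\end{lemma}

\begin{proof}
Let $h$ be continuous and integrable, with compactly supported Fourier transform. Inversion and dominated convergence give $A\,\E h(U_T-x)-\varphi_U(x/A)\int h\to0$ uniformly in $x$. The indicator of $(0,\Delta]$ lies between two such functions whose integrals are arbitrarily close to $\Delta$. This proves the first assertion.

For the second, let $r=1/|\theta|\in[2x_0,A]$. By \eqref{doub}, $V(r)\ge(r/2)^2(Q_T(r/2)-Q_T(r))\ge cr^2Q_T(r)$. By \eqref{Avar} and Lemma \ref{l:reg}(b),
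\[
A^2\le V(r)+CArQ_T(r)\le C(A/r)V(r).
\]
Hence $-\log|\E e^{i\theta X^*(T)}|\ge\theta^2V(r)/3\ge cA|\theta|$. For $|\theta|\ge1/(2x_0)$ the same quantity is at least $\int_{x_0}^{2x_0}(1-\cos\theta y)n_T(y)dy\ge cT\ge cA$. For $|\theta|\le1/A$ there is nothing to prove.
\end{proof}

\section{Proofs related to large deviations}\label{s:pld}

We use two classical inequalities for an infinitely divisible variable $S$ with variance $V$. If its L\'evy measure is carried by $(-\infty,r]$, then
\begin{equation}\label{ben}
\log\E e^{\theta(S-\E S)}\le Vr^{-2}(e^{\theta r}-1-\theta r),\qquad\theta\ge0 .
\end{equation}
This implies Bernstein's bound $\PP(S-\E S>y)\le\exp\{-y^2/(2V+2ry/3)\}$. If the L\'evy measure is carried by $[-r,r]$, the Kolmogorov distance between the standardized $S$ and the normal law is at most $Cr/\sqrt V$. This is the Berry--Esseen theorem applied to the $n$th convolution roots, with $n\to\infty$.

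\begin{proof}[Proof of Theorems \ref{t:tail} and \ref{t:local}]
It suffices to consider sequences $T\to\infty$, $x=x_T$, and we pass to subsequences freely. Put $t=x/A$. If $t$ is bounded above, the assertions follow from Lemmas \ref{l:reg}--\ref{l:llt} and \eqref{ratio}, because the limit densities are positive on $\R$. So let $t\to\infty$.

Let $\varphi$ be the standard normal density. In the two theorems put, respectively,
\begin{align*}
B&=(x,\infty),& p_0&=\overline\Phi(t),& p_1&=Q_T(x);\\
B&=(x,x+\Delta],& p_0&=\Delta\varphi(t)/A,& p_1&=\Delta n_T(x).
\end{align*}
Let $\lambda=\log(1/Q_T(x))$. By Lemma \ref{l:reg}, $\lambda\to\infty$, $\lambda=O(\log T)$, $t\le Ce^\lambda$ and
\begin{equation}\label{p0p1}
p_0/p_1=\exp\{\lambda-t^2/2+O(\log t)\}.
\end{equation}
In the stable regime $\lambda=O(\log t)$, so $p_0=o(p_1)$. The density of $Z$ is equivalent to $\gamma u^{-\gamma-1}$ as $u\to\infty$ \cite[Section 14]{Sato}. In both regimes it therefore suffices to show that
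\begin{equation}\label{goal}
\PP(X^*(T)\in B)\sim p_0+p_1 .
\end{equation}

\emph{Truncation.} Let $r=x/\lambda^3$, so that $r\to\infty$. Let $\nu'$ be the restriction of $\nu_T$ to $\{|y|>r\}$, and let $\omega$ be its mass. By Lemma \ref{l:reg},
\begin{equation}\label{omega}
\omega\le\lambda^Ce^{-\lambda},\qquad\sup_{y\in\R}\nu'(B-y)\le\lambda^Cp_1 .
\end{equation}
Let $S$ be $X^*(T)$ minus all contributions of modulus greater than $r$. These contributions are independent of $S$, and their number is Poisson with mean $\omega$. By \eqref{omega}, two or more of them account for $O(\omega\lambda^Cp_1)=o(p_1)$. Thus
\begin{equation}\label{split}
\PP(X^*(T)\in B)=e^{-\omega}\big(\PP(S\in B)+\E\,\nu'(B-S)\big)+o(p_1).
\end{equation}
By Lemma \ref{l:reg}(b) and \eqref{Avar}, $|\E S|\le Cr\omega$ and $V:=\Var S=V(r)\le C(A^2+rA)$. Bernstein's bound gives, for fixed $\eta>0$,
\begin{equation}\label{bern}
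\PP(|S|>\eta x)\le2\exp\{-c_\eta\min(t^2,\lambda^3)\}.
\end{equation}

\emph{One large shot.} Suppose that $t^2\ge\lambda$. By \eqref{omega} and \eqref{bern}, the event $|S|>\eta x$ contributes $o(p_1)$ to $\E\,\nu'(B-S)$. Letting $\eta\to0$ slowly and using Lemma \ref{l:reg}(c),(d), we get $\E\,\nu'(B-S)\sim p_1$. If instead $t^2<\lambda$, then $\lambda^Cp_1=o(p_0)$ by \eqref{p0p1}. In either case
\[
\E\,\nu'(B-S)=p_1+o(p_0+p_1).
\]

\emph{No large shot, $t^2/\lambda\to\infty$.} Here $p_0=o(p_1)$. In the tail case $\PP(S\in B)=o(p_1)$ by \eqref{bern}. In the local case write $S=S'+S''$ with independent, identically distributed, infinitely divisible summands. The bound \eqref{bern} holds for $S'$. Removing the large shots changes the cumulant function by at most $2\omega$, so Lemma \ref{l:llt} applies to $S$ and to $S''$. Hence
\[
\PP(S\in B)\le2\,\PP(S'>x/2)\sup_y\PP(S''\in B-y)\le\frac{Ct}{x}\,e^{-c\min(t^2,\lambda^3)}=o(p_1).
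\]

\emph{No large shot, $t^2=O(\lambda)$.} This occurs only in the Gaussian regime. Then $r<A$ and $0\le A^2-V\le A^2\omega$. Put $\theta=x/V$, so that $\theta A\sim t$ and $\theta r=O(\lambda^{-2})$. Taylor expansion of the cumulant function gives
\[
\log\E e^{\theta S}-\theta x=\theta\,\E S+\tfrac12\theta^2V(1+O(\theta r))-\theta x=-t^2/2+o(1).
\]
Let $\PP_\theta$ have density $e^{\theta S}/\E e^{\theta S}$ with respect to $\PP$. Then
\begin{equation}\label{tilt}
\PP(S\in B)=e^{-t^2/2+o(1)}\,\E_\theta\big[e^{-\theta(S-x)};\,S\in B\big].
\end{equation}
Under $\PP_\theta$ the variable $S$ has L\'evy measure $e^{\theta y}\1_{\{|y|\le r\}}\nu_T(dy)$, mean $x(1+O(\lambda^{-2}))$ and variance $A^2(1+O(\lambda^{-2}))$. The Kolmogorov distance between $(S-x)/A$ and the standard normal law is therefore $O(r/A+t\lambda^{-2})=o(1/t)$.

In the tail case, the function $e^{-\theta Ay}\1_{\{y>0\}}$ has total variation $2$. So the expectation in \eqref{tilt} equals its normal counterpart up to $o(1/t)$, and it is equivalent to $1/(t\sqrt{2\pi})$. In the local case $\theta\to0$, and the tilted L\'evy measure is at least half the original one. So Lemma \ref{l:llt} applies to $S-x$ under $\PP_\theta$, and the expectation is equivalent to $\Delta/(A\sqrt{2\pi})$. In both cases $\PP(S\in B)\sim p_0$.

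Inserting these estimates into \eqref{split} proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{c:rate} and \ref{c:cond}]
For $x=T^s$, the lower bound in Corollary \ref{c:rate} follows from Theorem \ref{t:tail} and \eqref{Qlog}. The upper bound follows from $\PP(|X^*(T)|>x)\le\omega+\PP(|S|>x)$, together with \eqref{omega} and \eqref{bern}.

For Corollary \ref{c:cond}, let $E=\{X^*(T)>x\}$, and let $E'$ be the event that exactly one contribution exceeds $x$. Then $\PP(E')\sim Q_T(x)\sim\PP(E)$. Given $E'$, the law of $X$ is within total variation distance $Q_T(x)$ of the law with an added shot. For the added shot, $(zf_T(\xi,s)-x)/A\to\infty$ in probability by Lemma \ref{l:reg}(c), while $X^*(T)/A$ is tight. Hence $\PP(E\mid E')\to1$. It follows that $\PP(E\triangle E')=o(\PP(E))$, which proves the assertion.
\end{proof}

For the last two proofs put $Y=X^*(T)/T$ and fix $\eta$ with $0<3\eta<\min(\alpha,1)$. For fixed $h>0$, let $S_h$ be $Y$ minus its contributions larger than $h$. By \eqref{mom}, $\E S_h\le0$ and $\E S_h^2\le CT^{-3\eta}$. By \eqref{ben}, $\E e^{\theta S_h}$ is bounded in $T$ for each $\theta\ge0$. The choice $\theta=3\eta h^{-1}\log T$ in \eqref{ben} gives
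\begin{equation}\label{small}
\PP(S_h>u)\le C_hT^{-3\eta u/h},\qquad u>0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:whole}]
Let $\widehat\nu$ be the image of $\widehat\nu_T$ under $y\mapsto y/T$. Its tail is $\widehat Q(u)=Q_T(T(u\vee1))$, $u\in\R$. Likewise put $R(u)=R(1)$ for $u<1$. With $M_T(w)=\overline m_T(Tw)/\eps_T$ we have $\widehat Q(u)=\eps_T\int_0^\infty M_T(u/z)\mu(dz)$ for $u\ge1$.

\emph{Comparison with $R$.} By Lemma \ref{l:m} and Potter's bounds, uniformly in $0<d\le1/2$,
\begin{equation}\label{edge}
M_T(1-d)\asymp d\,\Pi(d/T)/\eps_T=T^{o(1)}d\,\Pi(d).
\end{equation}
For $w\le1/2$ we have $c\le M_T(w)\le Cw^{-1-\alpha-\delta}$, where we take $1+\alpha+2\delta\le q_0$. By \eqref{dec}, for $u\ge1$ and $K\ge2$,
\begin{equation}\label{far}
\int_{z>Ku}(z/u)^{1+\alpha+\delta}\mu(dz)\le CK^{-\delta}\,\overline\mu(2u)\le CK^{-\delta}\min\big(R(u),\widehat Q(u)/\eps_T\big).
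\end{equation}
Splitting the integral defining $\widehat Q$ at $z=2u$, we conclude that
\begin{equation}\label{QR}
\widehat Q(u)=T^{o(1)}\eps_TR(u)\qquad\text{uniformly in }u\in\R .
\end{equation}

\emph{Proof of (ii).} The hypothesis and \eqref{QR} give
\begin{equation}\label{shift1}
\widehat Q(u-y)\le T^{o(1)}e^{Cy^+}\widehat Q(u),\qquad u,y\in\R .
\end{equation}
Put $v=T^{-\eta}$. We claim that
\begin{equation}\label{shift2}
\widehat Q(u-v)\sim\widehat Q(u)\qquad\text{uniformly in }u\in\R .
\end{equation}
For $u\le2$ this follows from Proposition \ref{p:Q}. For $u>2$ split $\int M_T((u-v)/z)\mu(dz)$ into three ranges.
\begin{itemize}
\item The range $z>Ku$ contributes at most $CK^{-\delta}\widehat Q(u)/\eps_T$, by \eqref{far}.
\item For $u+\sqrt v<z\le Ku$, the numbers $w=u/z$ and $w'=(u-v)/z$ satisfy $w'\sim w$ and $1-w'\sim1-w$ uniformly. So $M_T(w')\sim M_T(w)$ by Lemma \ref{l:m}.
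\item For $u-v<z\le u+\sqrt v$, the first relation in \eqref{edge} gives $M_T((u-v)/z)\le C\sqrt v\,M_T((u-\frac12)/z)$. By \eqref{shift1}, this range contributes at most $\sqrt v\,T^{o(1)}\widehat Q(u)/\eps_T$.
\end{itemize}
Letting $T\to\infty$ and then $K\to\infty$ proves \eqref{shift2}.

Since $\widehat\nu^{*k}((u,\infty))=\int\widehat Q(u-y)\,\widehat\nu^{*(k-1)}(dy)$, both \eqref{shift1} and \eqref{shift2} also hold for $D(u)=\sum_{k\ge1}\widehat\nu^{*k}((u,\infty))/k!$. Now
\begin{equation}\label{series}
\PP(Y>u)=e^{-\widehat Q(1)}\big(\PP(S_1>u)+\E D(u-S_1)\big).
\end{equation}
By the Chebyshev and Cauchy--Schwarz inequalities, $\E[e^{CS_1^+};|S_1|>v]\le CT^{-\eta/2}$. Hence $\E D(u-S_1)\sim D(u)$ uniformly in $u$. Also $D(u)\ge\widehat Q(u)\ge T^{-\alpha-1}e^{-Cu}$ for $u\ge1$. So by \eqref{small}, the term $\PP(S_1>u)$ is uniformly negligible for $u\ge u_0$, if $u_0$ is large. For $1\le u\le u_0$ we have $D(u)=\widehat Q(u)+O(\eps_T^2)$, and Theorem \ref{t:tail} applies because $z^*=\infty$. This proves (ii).

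\emph{Sufficiency in (i).} We have $R(1)R(u-1)\le(F*F)((u,\infty))\le CR(u)$, so (ii) applies. By induction, $F^{*k}((u,\infty))\le C^{k-1}R(u)$. Inequalities between tails on $\R$ are preserved by convolution, so \eqref{QR} gives
\[
D(u)-\widehat Q(u)\le R(u)\sum_{k\ge2}\big(T^{o(1)}\eps_T\big)^k=o(\widehat Q(u))
\]
uniformly in $u$. Moreover $\Psi_T(Tu)\sim\widehat Q(u)$ uniformly in $u\ge1$, because $\widehat Q(1)\to0$, $A\le T^{1-\eta}$ and $\widehat Q(u)\ge T^{-\alpha-1}e^{-Cu}$. Theorem \ref{t:tail} covers $u\le1$.

\emph{Necessity in (i).} Fix $T$ so large that $\PP(Y>u)\le2\Psi_T(Tu)$ for all $u$ and, by \eqref{QR}, $\widehat Q\asymp R$. The number of contributions above some positive level is a nondegenerate Poisson variable, so $\PP(Y>u)\ge e^{-Cu\log u}$ for large $u$. The normal term of $\Psi_T$, if present, is therefore negligible as $u\to\infty$. Thus $0<\PP(Y>u)\le C\widehat Q(u)$ for large $u$, and in particular $R>0$. Since $S_1$ has positive jumps, $\PP(S_1\ge0)>0$. Then \eqref{series} yields $\widehat\nu^{*2}((u,\infty))\le C\widehat Q(u)$. As $\widehat Q\asymp R$, the measure $F$ is O-subexponential.
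\end{proof}

\begin{proof}[Proof of Theorem \ref{t:k}]
Put $a=u-(k-1)z^*\in(0,z^*)$, and choose $h\in(0,a)$ with $3\eta a/h>k\alpha$. The number of contributions to $Y$ larger than $h$ is Poisson, with mean equivalent to $\eps_TN(h)$. It exceeds $k$ with probability $O(\eps_T^{k+1})$. If it is less than $k$, then $Y>u$ forces $S_h>a$, which has probability $o(\eps_T^k)$ by \eqref{small}.

The number equals $k$ with probability equivalent to $(\eps_TN(h))^k/k!$. In that case the $k$ contributions are independent, and by Proposition \ref{p:Q} their common law converges to the atomless law $\nu|_{(h,z^*)}/N(h)$. The remainder $S_h$ is independent of them and tends to zero in probability.

If $k$ numbers less than $z^*$ have sum greater than $u$, each of them exceeds $a>h$. So the restriction to $(h,z^*)$ does not affect the limit, and the limit is finite. It is positive because $N>0$ on $(0,z^*)$ and $u<kz^*$.
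\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AL} I.~Armend\'ariz and M.~Loulakis, Conditional distribution of heavy tailed random variables on large deviations of their sum, \emph{Stochastic Process. Appl.} 121 (2011), 1138--1147.
\bibitem{BN} O.~E.~Barndorff-Nielsen, Superposition of Ornstein--Uhlenbeck type processes, \emph{Theory Probab. Appl.} 45 (2001), 175--194.
\bibitem{BBY} Q.~Berger, M.~Birkner and L.~Yuan, Collective vs.\ individual behaviour for sums of i.i.d.\ random variables: appearance of the one-big-jump phenomenon, arXiv:2303.12505.
\bibitem{BGT} N.~H.~Bingham, C.~M.~Goldie and J.~L.~Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.
\bibitem{DDS} D.~Denisov, A.~B.~Dieker and V.~Shneer, Large deviations for random walks under subexponentiality: the big-jump domain, \emph{Ann. Probab.} 36 (2008), 1946--1991.
\bibitem{GK} D.~Grahovac and P.~Kevei, Almost sure growth of integrated supOU processes, arXiv:2402.01196.
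\bibitem{GLT19} D.~Grahovac, N.~N.~Leonenko and M.~S.~Taqqu, Limit theorems, scaling of moments and intermittency for integrated finite variance supOU processes, \emph{Stochastic Process. Appl.} 129 (2019), 5113--5150; arXiv:1711.09623.
\bibitem{GLT20} D.~Grahovac, N.~N.~Leonenko and M.~S.~Taqqu, The multifaceted behavior of integrated supOU processes: the infinite variance case, arXiv:1806.09811.
\bibitem{GLT21} D.~Grahovac, N.~N.~Leonenko and M.~S.~Taqqu, Intermittency and infinite variance: the case of integrated supOU processes, arXiv:1904.00100.
\bibitem{GLT22} D.~Grahovac, N.~N.~Leonenko and M.~S.~Taqqu, Intermittency and multiscaling in limit theorems, arXiv:2104.06006.
\bibitem{GM} D.~Grahovac and M.~Miki\'c, Limit theorems for integrated mixed moving average processes, arXiv:2612.07117.
\bibitem{Nag} S.~V.~Nagaev, Large deviations of sums of independent random variables, \emph{Ann. Probab.} 7 (1979), 745--789.
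\bibitem{PSZW} M.~Peligrad, H.~Sang, Y.~Zhong and W.~B.~Wu, Exact moderate and large deviations for linear processes, arXiv:1111.0537.
\bibitem{Roz} L.~V.~Rozovskii, Probabilities of large deviations of sums of independent random variables with common distribution function in the domain of attraction of the normal law, \emph{Theory Probab. Appl.} 34 (1989), 625--644.
\bibitem{Sato} K.~Sato, \emph{L\'evy Processes and Infinitely Divisible Distributions}, Cambridge University Press, 1999.
\bibitem{SW} T.~Shimura and T.~Watanabe, Infinite divisibility and generalized subexponentiality, \emph{Bernoulli} 11 (2005), 445--469.
\bibitem{Stone} C.~Stone, A local limit theorem for nonlattice multi-dimensional distribution functions, \emph{Ann. Math. Statist.} 36 (1965), 546--551.
\bibitem{ZBM} B.~Zwart, S.~Borst and M.~Mandjes, Exact asymptotics for fluid queues fed by multiple heavy-tailed on-off flows, \emph{Ann. Appl. Probab.} 14 (2004), 903--957.
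\end{thebibliography}

\end{document}
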